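\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\oc}{\mathcal O}
\newcommand{\toba}{\mathfrak B}
\newcommand{\ku}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathbb S}
\newcommand{\A}{\mathbb A}
\newcommand{\ot}{\otimes}
\newcommand{\sgn}{\operatorname{sgn}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Nichols algebras over symmetric groups]{On Nichols algebras over the symmetric groups: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05; 20B30}

\begin{abstract}
Andruskiewitsch, Fantino and Zhang showed that an irreducible Yetter-Drinfeld
module over $\s_m$ with finite-dimensional Nichols algebra must belong to a
short list. We prove their theorem, in the sharper form later obtained by
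Andruskiewitsch, Fantino, Gra\~na and Vendramin, directly from the description
of Nichols algebras by quantum symmetrizers. The proof uses no Weyl groupoid and
no classification theorem.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

\subsection{The context}
To classify the finite-dimensional complex pointed Hopf algebras with group $G$
by the method of \cite{AS}, one must decide which Yetter-Drinfeld modules over
$G$ have a finite-dimensional Nichols algebra. The irreducible modules
$M(\oc,\rho)$ are indexed by a conjugacy class $\oc$ and an irreducible
representation $\rho$ of the centralizer $G^\sigma$ of some $\sigma\in\oc$. We
write $\toba(\oc,\rho)$ for the Nichols algebra, and $q_{\sigma\sigma}$ for the
scalar $\rho(\sigma)$.

For $G=\s_m$, the possible pairs $(\oc,\rho)$ were reduced to nine families in
\cite[Th. 1]{AFZ}. That proof builds on \cite{AZ,AF1,AF2}, on Heckenberger's
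results for braidings of diagonal type \cite{H1,H2}, and on the reflection theory
of \cite{AHS}. The list was shortened in \cite[Th. 1.1]{AFGV} by means of racks
of type D. This technique rests on \cite[Th. 8.6]{HS}, and so on the theory of
root systems of Nichols algebras. The purpose of this note is to show that one
elementary lemma on shuffles can replace all of these tools.

\subsection{Statement of the main result}
A permutation has type $(1^{n_1},2^{n_2},\dots,m^{n_m})$ if it has $n_j$ cycles
of length $j$; fixed points count as cycles. The notation for the factors
$\rho_j$ of $\rho$ is explained in Subsection \ref{subsec:sym}.

\begin{maintheorem}\label{th:main}
Let $m\ge3$, let $\oc$ be the conjugacy class of $\sigma\in\s_m$, and let $\rho$
be an irreducible representation of $\s_m^\sigma$. If
$\dim\toba(\oc,\rho)<\infty$, then $q_{\sigma\sigma}=-1$, and the type of
$\sigma$ and $\rho$ are among the following:
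\begin{enumerate}
\item[(i)] $(1^{m-2},2)$, with $\rho_1=\epsilon$ or $\sgn$, and $\rho_2=\sgn$;
\item[(ii)] $(2,3)$ in $\s_5$, with $\rho_2=\sgn$ and $\rho_3$ trivial;
\item[(iii)] $(2^3)$ in $\s_6$, with $\rho_2=\chi_{(3)}\ot\epsilon$ or
$\chi_{(3)}\ot\sgn$;
\item[(iv)] $(4)$ in $\s_4$, with $\rho_4=\chi_{(-1)}$.
\end{enumerate}
\end{maintheorem}

This contains \cite[Th. 1]{AFZ}. Indeed, that theorem has the same hypothesis,
and it concludes that $q_{\sigma\sigma}=-1$ and that $(\oc,\rho)$ lies in one of
nine families. The pairs (i), (ii), (iii), (iv) above lie, respectively, in its
family (i), its family (ii) with odd part a $3$-cycle, its family (iii) with
$n_1=0$, and its family (v) with $n_1=0$. For $m\ge5$, Theorem \ref{th:main} is
\cite[Th. 1.1]{AFGV}.

\subsection{Proof of the main result}
The idea is as follows. If $\toba(W)$ is finite-dimensional, then a real element
$g$ acts by $-1$ on the component $W_g$. We apply this fact twice: first to
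$M(\oc,\rho)$, and then to a module of braided commutators, where $g$ is a
product $rs$ with $r,s\in\oc$. The second application forces $(rs)^2=(sr)^2$,
and this rules out almost every class.

Here is the deduction of the Theorem from the results of Sections
\ref{sec:shuffles} and \ref{sec:orbits}, which are proved in full below.

\begin{proof}
Assume that $\dim\toba(\oc,\rho)<\infty$.

\smallskip
(a) By Lemma \ref{le:real}, $q_{\sigma\sigma}=-1$. Hence $\sigma$ has even order.

\smallskip
(b) By Lemma \ref{le:bad} and Propositions \ref{prop:unions} and
\ref{prop:cycles}, the type of $\sigma$ contains none of
\begin{gather*}
(j)\ \text{with } j\ge5;\qquad (1,4),\ (2,4),\ (3,4),\ (4^2);\\
(1,2,3),\ (2,3^2),\ (2^3,3);\qquad (1,2^3),\ (2^5).
\end{gather*}

\smallskip
(c) If $\sigma$ has a $4$-cycle, then by (b) it has no other cycle, and (a)
gives (iv). Otherwise $\sigma$ has type $(1^{n_1},2^{n_2},3^{n_3})$ with $n_2>0$,
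and $n_2$ is odd by Proposition \ref{prop:klein}.

\smallskip
(d) If $n_3>0$, then (b) leaves only the type $(2,3)$. The centralizer is
$\langle\sigma\rangle$, and (a) gives (ii).

\smallskip
(e) If $n_3=0$, then (b) leaves only $(1^{m-2},2)$ and $(2^3)$, and $\deg\rho=1$
by Proposition \ref{prop:degree}. The $n_2$ transpositions of $\sigma$ are
conjugate in $\s_m^\sigma$, so $\rho$ takes the same value $\pm1$ on all of them.
By (a) this value is $-1$. Since $\epsilon$ and $\sgn$ are the only
one-dimensional representations of a symmetric group, we get (i) or (iii).
\end{proof}

\subsection{Comments on earlier work and on the remaining cases}

\begin{enumerate}
\item[(I)] Lemma \ref{le:shuffle} is in substance a special case of the
factorization by Lyndon words of Gra\~na and Heckenberger \cite{GH}, which
extends work of Kharchenko \cite{K}. Our direct proof is in the spirit of
\cite{R,L}. Lemma \ref{le:real} is \cite[Lemma 2.2]{AZ}, there derived from the
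theory of Cartan type braidings. Excluding an affine diagram by finding a vector
with trivial self-braiding, as we do in that lemma and in Proposition
\ref{prop:klein}, is a familiar device in diagonal type.

\smallskip
\item[(II)] Proposition \ref{prop:rs} is a special case of \cite[Th. 8.6]{HS},
which needs no reality hypothesis. Looking for suitable $r$ and $s$ in a
subgroup, and adding disjoint cycles to them, is the strategy of \cite{AFGV},
with precursors in \cite{AF2,AFZ}. The contribution of this note is the short
proof of Proposition \ref{prop:rs}, together with choices of $r$ and $s$ showing
that this special case is enough for $\s_m$. We do not recover the results of
\cite{AFGV} on arbitrary cocycles or on alternating groups.

\smallskip
\item[(III)] The Nichols algebras in (i) with $m\le5$ and in (iv) are
finite-dimensional; see \cite{AFZ} for references. Those in (i) with $m\ge6$ and
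in (iii) were recently shown to be infinite-dimensional in \cite{AAHLRV}, whose
application to $\s_m$ starts from the list above. To our knowledge, (ii) is still
open. None of these facts is used here.
\end{enumerate}

\section{Preliminaries}

\subsection{Generalities}
Groups are finite and the base field is $\ku$. An element $g\in H$ is \emph{real
in $H$} if it is conjugate in $H$ to $g^{-1}$. A Yetter-Drinfeld module over $H$
is here a finite-dimensional $H$-module $W=\bigoplus_{g\in H}W_g$ with
$hW_g=W_{hgh^{-1}}$. In a tensor product the action is diagonal and degrees
multiply. The braiding
\[
c(x\ot y)=gy\ot x\qquad(x\in W_g,\ y\in W)
\]
is a morphism of Yetter-Drinfeld modules.

For $w\in\s_n$, let $c_w$ be the operator on $W^{\ot n}$ obtained from any reduced
expression of $w$ on replacing each $(i\ i{+}1)$ by $c$ acting in the positions
$i,i+1$. The only fact about Nichols algebras that we quote is their standard
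description by quantum symmetrizers \cite{R,AS}:
\[
\toba(W)=\bigoplus_{n\ge0}\toba^n(W),\qquad
\toba^n(W)=Q_n(W^{\ot n}),\qquad Q_n=\sum_{w\in\s_n}c_w .
\]
In this description, the product of $u_i\in\toba^{d_i}(W)$, $1\le i\le n$, is
\begin{equation}\label{eq:product}
u_1*\cdots*u_n=\sum_w c_w(u_1\ot\cdots\ot u_n).
\end{equation}
The sum is over the \emph{shuffles}, that is, the permutations which are
increasing on each of the consecutive blocks of lengths $d_1,\dots,d_n$.

Two consequences are immediate. First, let $K\le H$ and let $W'\subseteq W$ be a
graded $K$-stable subspace with degrees in $K$. Then $W'$ is a Yetter-Drinfeld
module over $K$ and $\toba(W')\subseteq\toba(W)$. We use this without comment.
Second,
\begin{equation}\label{eq:fixed}
\text{if $0\ne x\in W_g$ and $gx=x$, then $\dim\toba(W)=\infty$,}
\end{equation}
because $Q_n(x^{\ot n})=n!\,x^{\ot n}$ for all $n$.

\subsection{Symmetric groups}\label{subsec:sym}
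Permutations are composed from right to left. Every element of $\s_m$ is real in
$\s_m$. If $\sigma$ has type $(1^{n_1},\dots,m^{n_m})$, then
$\s_m^\sigma\simeq\prod_j(\Z/j)^{n_j}\rtimes\s_{n_j}$, and accordingly
$\rho=\rho_1\ot\cdots\ot\rho_m$. We denote by $\epsilon$ the trivial
representation, by $\chi_{(3)}$ the character of $(\Z/2)^3$ with value $-1$ on
each of the three standard generators, and by $\chi_{(-1)}$ the character of
$\Z/4$ of order two.

We write $V=M(\oc,\rho)$. Thus $V_g\ne0$ exactly when $g\in\oc$, and $V_\sigma$
affords $\rho$. The \emph{union} $\lambda\cup\mu$ of two types is obtained by
adding multiplicities, and it is said to \emph{contain} $\lambda$ (here $\mu$ may
be empty).

\section{Restrictions from quantum shuffles}\label{sec:shuffles}

Everything will follow from \eqref{eq:fixed} and the next lemma, which we need
only for $k=1,2$.

\begin{lema}\label{le:shuffle}
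Let $W=M\oplus N$ be a direct sum of Yetter-Drinfeld modules over $H$, let
$k\ge1$, and consider the Yetter-Drinfeld module
\[
U=\toba^{k+1}(W)\cap(M^{\ot k}\ot N).
\]
If $\toba(W)$ is finite-dimensional, then so is $\toba(U)$.
\end{lema}

\begin{proof}
The space $W^{\ot n(k+1)}$ is a direct sum of subspaces indexed by words in the
letters $M$ and $N$, and $c_w$ permutes these subspaces as $w$ permutes the
positions of the letters. Let $\pi$ be the projection onto the summand of the
word $(M^kN)^n$. We claim that, for $u_1,\dots,u_n\in U$,
\begin{equation}\label{eq:blocks}
\pi(u_1*\cdots*u_n)=Q_n^U(u_1\ot\cdots\ot u_n),
\end{equation}
where $Q^U_n$ is the symmetrizer of $U$.

A shuffle $w$ in \eqref{eq:product} contributes to the left side only if it
preserves the word $(M^kN)^n$. Suppose that it does. The letter $N$ that lands in
position $k+1$ is the last letter of some block. The other $k$ letters of that
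block land to its left, so they fill the first $k$ positions. Deleting this block
and repeating, we see that $w$ permutes the $n$ blocks as wholes, according to
some $v\in\s_n$. Conversely, each $v$ gives one such shuffle. Replacing each
letter of a reduced expression of $v$ by the exchange of two adjacent blocks
gives a reduced expression of $w$, and this exchange acts on $U\ot U$ as the
braiding of $U$. So $c_w$ acts on $U^{\ot n}$ as the operator $c_v$ of $U$, and
\eqref{eq:blocks} follows.

Hence $\toba^n(U)\subseteq\pi\big(\toba^{n(k+1)}(W)\big)$, which is zero for
large $n$.
\end{proof}

Since $c^2$ preserves $M\ot N$ and $1-c^2=Q_2(1-c)$, we have
\begin{equation}\label{eq:commutators}
(1-c^2)(M\ot N)\subseteq U\qquad\text{when }k=1.
\end{equation}
Our first application concerns real elements.

\begin{lema}\label{le:real}
Let $W$ be a Yetter-Drinfeld module over $H$ with $\dim\toba(W)<\infty$. If $g$
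is real in $H$, then $g$ acts on $W_g$ as $-1$.
\end{lema}

\begin{proof}
The action of $g$ is diagonalizable. Let $0\ne x\in W_g$ with $gx=qx$. By
\eqref{eq:fixed}, $q\ne1$. Suppose that $q^2\ne1$, so that $g\ne g^{-1}$. Choose
$h\in H$ with $hgh^{-1}=g^{-1}$ and put $y=hx\in W_{g^{-1}}$. Then $g^{-1}y=qy$.
Thus $M=\ku x$ and $N=\ku y$ are Yetter-Drinfeld modules over $\langle g\rangle$,
and $c^2(x\ot y)=q^{-2}\,x\ot y$. By \eqref{eq:commutators}, $x\ot y\in U$. The
degree of this vector is $gg^{-1}=1$, so $\dim\toba(U)=\infty$ by
\eqref{eq:fixed}. This contradicts Lemma \ref{le:shuffle}.
\end{proof}

We now apply Lemma \ref{le:real} to the module $U$ itself.

\begin{prop}\label{prop:rs}
Let $M$, $N$ be Yetter-Drinfeld modules over $H$ with
$\dim\toba(M\oplus N)<\infty$. Let $r,s\in H$ act as $-1$ on $M_r\ne0$ and on
$N_s\ne0$, respectively. If $rs$ is real in $H$, then $(rs)^2$ commutes with $r$;
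equivalently, $(rs)^2=(sr)^2$.
\end{prop}

\begin{proof}
Put $g=rs$ and choose nonzero $x\in M_r$ and $y\in N_s$. As $r^{-1}x=-x$ and
$sy=-y$,
\[
c^2(x\ot y)=rsr^{-1}x\ot ry=rsx\ot rsy=g(x\ot y).
\]
By \eqref{eq:commutators}, $(1-g)(x\ot y)\in U_g$. By Lemmas \ref{le:shuffle} and
\ref{le:real}, $1+g$ annihilates $U_g$. Hence $g^2x\ot g^2y=x\ot y$. Comparing
the degrees of the first factors, we get $g^2rg^{-2}=r$.
\end{proof}

\section{Restrictions on orbits and characters}\label{sec:orbits}

Call the type of a permutation in $\s_k$ \emph{bad} if there are a subgroup
$H\le\s_k$ and elements $r,s\in H$, both of this type, such that
\begin{enumerate}
\item[(B1)] $r$ and $s$ are not conjugate in $H$;
\item[(B2)] $rs$ is real in $H$;
\item[(B3)] $(rs)^2$ does not commute with $r$.
\end{enumerate}
Without (B2), this is the condition of type D in \cite{AFGV}. Notice that (B3)
holds whenever $rs$ has odd order and does not commute with $r$.

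\begin{lema}\label{le:bad}
If the type of $\sigma$ contains a bad type, then $\dim\toba(\oc,\rho)=\infty$.
\end{lema}

\begin{proof}
Let $(H,r,s)$ satisfy (B1)--(B3) in $\s_k$, and let $\tau$ be a permutation of the
other $m-k$ points with $r\tau\in\oc$. Then
$(H\times\langle\tau\rangle,\,r\tau,\,s\tau^{-1})$ also satisfies (B1)--(B3). So
we may assume that $r,s\in\oc$.

Let $M$ and $N$ be the sums of the $V_g$ over the $H$-conjugates $g$ of $r$ and
of $s$, respectively. These are Yetter-Drinfeld modules over $H$, and $M\cap N=0$
by (B1). If $\dim\toba(V)<\infty$, then every $g\in\oc$ acts on $V_g$ as $-1$, by
Lemma \ref{le:real} for the group $\s_m$. Now Proposition \ref{prop:rs}
contradicts (B2) and (B3).
\end{proof}

Most of the bad types that we need come from the following table. In each row,
$rs$ has odd order and does not commute with $r$.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
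\mu & r & s & rs\\ \hline
(1,2) & (1\,2) & (1\,3) & (1\,3\,2)\\
(4) & (1\,2\,3\,4) & (1\,2\,4\,3) & (1\,3\,2)\\
(2,3) & (1\,2)(3\,4\,5) & (1\,3)(2\,4\,5) & (1\,4\,3\,2\,5)\\
(2^3) & (1\,2)(3\,4)(5\,6) & (1\,6)(2\,3)(4\,5) & (1\,5\,3)(2\,4\,6)
\end{array}
\end{equation}

\begin{prop}\label{prop:unions}
If $\lambda$ is $(3)$, $(4)$ or $(2^2)$, and $\mu$ is a type in
\eqref{eq:table}, then $\lambda\cup\mu$ is bad.
\end{prop}

\begin{proof}
Take $r,s\in\s_k$ of type $\mu$ from the table. On a disjoint set of points,
choose commuting $\tau\ne\tau'$ of type $\lambda$ with $(\tau\tau')^2=1$: a cycle
and its inverse, or two involutions of the Klein group. Let
$H=\s_k\times\langle\tau,\tau'\rangle$. The second factor is abelian, so $r\tau$
and $s\tau'$ are not conjugate in $H$. Their product $rs\cdot\tau\tau'$ is real
in $H$, and its square $(rs)^2$ does not commute with $r\tau$.
\end{proof}

For the remaining bad types we arrange that $rs$ is a commutator.

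\begin{prop}\label{prop:cycles}
The types $(j)$ with $j\ge5$, $(1,4)$ and $(2,4)$ are bad.
\end{prop}

\begin{proof}
In each case we specify $H$, $r$ and a permutation $g$, and we put
\[
s=gr^{-1}g^{-1},\qquad z=rs=(rgr^{-1})g^{-1}.
\]
If $g\in H$ and $r$ is not real in $H$, then (B1) holds.

\smallskip
(I) \emph{Type $(j)$, $j\ge5$ odd.} Let $H=\A_j$ and $r=(1\,2\cdots j)$. The
choices $g=(1\,2)$ and $g=(1\,2\,3)$ give $z=(1\,3\,2)$ and $z=(1\,4\,2)$. These
$3$-cycles are real in $\A_j$ and do not commute with $r$. The two corresponding
elements $s$ are conjugate by an odd permutation, and the centralizer of a
$j$-cycle lies in $\A_j$, so they are not conjugate in $\A_j$. Hence one of them
satisfies (B1).

\smallskip
(II) \emph{Type $(1,4)$.} Let $H$ be the group of affine bijections of $\Z/5$,
with $r(x)=2x$ and $g(x)=x+1$. Conjugate elements of $H$ have the same slope, so
$r$ is not real in $H$. The element $z=g$ has order $5$, is inverted by
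$x\mapsto-x$, and does not commute with $r$.

\smallskip
(III) \emph{Types $(2k)$, $k\ge3$, and $(2,4)$.} Let $r=(1\,2\cdots2k)$ or
$r=(1\,2)(3\,4\,5\,6)$. Then $r$ exchanges the set $X$ of odd points with the set
$Y$ of even points. For $g\in\s_X$, write $g'=rgr^{-1}\in\s_Y$. We have $r^2=pp'$
for a unique $p\in\s_X$. If $g\in\s_X$ has odd order $>1$, then so has
$z=g'g^{-1}$. Moreover, $z$ acts on $Y$ as $g'$, while $rzr^{-1}$ acts on $Y$ as
$(g')^{-1}$. So (B3) holds for every such $g$. There are two cases.

If $p$ is even, then $r$ is a $2k$-cycle with $k$ odd, and $p$ is a $k$-cycle.
Take $g=p$ and $H=\langle r,p\rangle$. Since $r^2$ is central in $H$ and
$r^4\ne1$, $r$ is not real in $H$. Also, $rzr^{-1}=p(p')^{-1}=z^{-1}$.

If $p$ is odd, let $g\in\s_X$ be a $3$-cycle and $H=A\langle r\rangle$, where
$A=\A_X\times\A_Y$. Since $H/A$ is cyclic and $r^2\notin A$, $r$ is not real in
$H$. The element $z$ is inverted by the product of a transposition in $\s_X$ and
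one in $\s_Y$, and this product lies in $Ar^2\subseteq H$.
\end{proof}

We turn to the parity of the number of transpositions. The diagonal subspace in
the next proof is the triangle found in \cite[Th. 2.7]{AZ}. We discard it by
Lemma \ref{le:shuffle} with $k=2$.

\begin{prop}\label{prop:klein}
Let $\sigma=\kappa\tau$, where $\kappa$ is a product of a positive even number of
disjoint transpositions, and $\tau$ has odd order and is disjoint from $\kappa$.
Then $\dim\toba(\oc,\rho)=\infty$.
\end{prop}

\begin{proof}
Suppose not. Write $\kappa$ as a product of disjoint permutations
$(a\,b)(d\,e)$, and let $h$ be the product of the corresponding $3$-cycles
$(a\,b\,d)$. The elements $\kappa_i=h^{i-1}\kappa h^{1-i}$, $i\in\Z/3$, are the
three involutions of a Klein group. They commute with $\tau$, and so does $h$.
Put $\sigma_i=\kappa_i\tau\in\oc$.

By Lemma \ref{le:real}, $\sigma$ acts on $V_\sigma$ as $-1$. Hence $\tau$, a power
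of $\sigma^2$, acts on $V_\sigma$ trivially, and $\kappa_1$ acts as $-1$. Choose
$0\neq x_1\in V_\sigma$ with $\kappa_2x_1=\eta x_1$, $\eta=\pm1$. Then
$\kappa_3x_1=-\eta x_1$. Let $x_i=h^{i-1}x_1\in V_{\sigma_i}$. We have
$\sigma_ix_j=q_{ij}x_j$ with $q_{i+1,j+1}=q_{ij}$, and $q_{11}=-1$,
$q_{21}=\eta$, $q_{12}=q_{31}=-\eta$. Therefore
\[
q_{ii}=-1,\qquad q_{ij}q_{ji}=-1\quad(i\ne j).
\]

Consider $M=\ku x_1\oplus\ku x_2$ and $N=\ku x_3$ over the abelian group
$\langle\sigma_1,\sigma_2,\sigma_3\rangle$. Abbreviate $[ij]=x_i\ot x_j$ and
$[ijl]=x_i\ot x_j\ot x_l$. Then $2[23]=(1-c^2)[23]\in\toba^2(M\oplus N)$, and by
\eqref{eq:product}
\begin{align*}
x_1*[23]&=[123]+q_{12}[213]+q_{12}q_{13}[231],\\
[23]*x_1&=[231]+q_{31}[213]+q_{21}q_{31}[123].
\end{align*}
Thus $x_1*[23]-q_{12}q_{13}\,[23]*x_1=2q_{12}[213]$. So $[213]$ belongs to the
module $U$ of Lemma \ref{le:shuffle} with $k=2$. Its degree
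$\sigma_1\sigma_2\sigma_3$ acts on it by $\prod_{i,j}q_{ij}=(-1)^6=1$. By
\eqref{eq:fixed}, $\dim\toba(U)=\infty$, which contradicts Lemma
\ref{le:shuffle}.
\end{proof}

It remains to bound the degree of $\rho$. As in \cite{AFZ}, we look for two
modules over a copy of $\s_3$. Here Proposition \ref{prop:rs} takes the place of
the appeal to \cite{AHS}.

\begin{prop}\label{prop:degree}
Let $\sigma$ have type $(1^{m-2},2)$ with $m\ge3$, or type $(2^3)$. If
$\dim\toba(\oc,\rho)<\infty$, then $\deg\rho=1$.
\end{prop}

\begin{proof}
Take $r,s\in\oc$ from the first or the last row of \eqref{eq:table}. Then
$H=\langle r,s\rangle\simeq\s_3$, and the centralizer of $r$ in $H$ is
$\langle r\rangle$. By Lemma \ref{le:real}, every $g\in\oc$ acts on $V_g$ as $-1$.

Suppose that $x,y\in V_r$ are linearly independent, and let $M$ and $N$ be the
spans of $Hx$ and $Hy$. These are Yetter-Drinfeld modules over $H$, supported on
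its three involutions, with $M_r=\ku x$ and $N_r=\ku y$. Since the involutions
are conjugate in $H$, it follows that $M\cap N=0$ and $N_s\ne0$. But $rs$ is real
in $H$ and $(rs)^2$ does not commute with $r$, contrary to Proposition
\ref{prop:rs}. Hence $\deg\rho=\dim V_r=1$.
\end{proof}

\end{document}
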